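\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{3D Phase Retrieval for Strongly Scattering Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness for the phase problem of a crystalline film at a single wavelength, with all multiple scattering retained and with no mask or reference. The film is a bounded complex potential in the Helmholtz equation, periodic in two directions and arbitrary in depth.

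(i) {\em Phases from intensities} -- The intensity of a Bragg beam on the two sides of a Wood anomaly determines infinitely many complex structure invariants exactly.
(ii) {\em Uniqueness for crystals} -- Under explicit nonvanishing conditions, six beams, each observed over an arbitrarily small patch of incidence directions, determine every Fourier rod of the crystal except its lateral average, up to one translation. This includes the rods beyond the diffraction limit.
(iii) {\em Uniqueness for particles} -- Every particle, repeated on almost any sufficiently coarse lattice, is determined up to translation, together with its handedness. For absorbing particles of $n^3$ voxels in a sector, $O(n^3)$ intensity values suffice.
\end{abstract}

\section{Introduction}

In the single-scattering approximation, Bragg intensities give only the moduli of the Fourier coefficients of a crystal. They cannot tell a structure from its mirror image, and unrelated structures can share them \cite{Patterson}. Strong scattering raises a second difficulty, because the intensities are then no longer Fourier moduli at all.

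Fannjiang \cite{Fannjiang} proved uniqueness in 3D for discrete strong and weak phase objects. In that theory a random mask supplies the phases, and propagation through the object is replaced by a line integral. This leaves a basic question open. Do plain diffraction intensities at one wavelength determine a strongly scattering 3D object when neither device is used?

For crystals, it has long been expected that multiple scattering reveals phases. Three-beam interference is used to measure triplet phases \cite{Lipscomb,WH}, and several inversion schemes have been developed for many-beam electron diffraction \cite{Spence,AJL,DS}. These works use few-beam or forward-scattering models.

The uniqueness theorems for the full wave equation with general potentials use more than plain far-field intensities. They rely on near fields \cite{Klibanov}, known background scatterers \cite{Novikov} or superposed incident waves \cite{XZZ}. Unitarity fixes the phase of a non-absorbing amplitude under restrictions on the cross section \cite{Martin,GK}. For periodic surfaces there are algorithms \cite{BLL} and uniqueness theorems \cite{XHZZ} with phaseless near-field data. To our knowledge, no uniqueness theorem has been available for general 3D crystals from far-field Bragg intensities.

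We give such a theorem. The phases come from Wood anomalies, the incidence directions at which a diffracted beam becomes parallel to the film. The idea that threshold cusps carry phase information is old \cite{Wigner,Baz,Newton}. Here it becomes an exact identity on a Riemann surface with infinitely many sheets. We evaluate that identity at large complex quasi-momentum, using the estimate of Thomas \cite{Thomas}, much as complex exponential solutions are used in \cite{SU}. Changing sheets then singles out individual multiple-scattering paths. Our use of shortest paths to recover the potential resembles the recovery of a matrix from its principal minors \cite{Loewy}.

\subsection{Forward model}

Write points of $\R^3$ as $(x,z)$ with $x\in\R^2$. Let $\Lambda\subset\R^2$ be a lattice and let $\Gamma=\{j: j\cdot\Lambda\subset2\pi\Z\}$ be its dual. A {\em crystal} is a bounded complex function
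\[
V(x,z)=\sum_{j\in\Gamma}V_j(z)e^{\im j\cdot x}
\]
that vanishes for $|z|>H$, for some $H$. The functions $V_j$ are its {\em rods}. The wave number $k>0$ is fixed throughout, and the wave satisfies
\begin{equation}\label{helm}
(\Delta+k^2)u=Vu .
\end{equation}
For a refractive index $\mathsf n$ we have $V=k^2(1-\mathsf n^2)$. For electrons, \eqref{helm} is the Schr\"odinger equation.

The incident wave is $e^{\im(K\cdot x+\beta_0z)}$, where $K\in\R^2$, $|K|<k$, and
\begin{equation}\label{beta}
\beta_j^2=k^2-(K+j)\cdot(K+j).
\end{equation}
The {\em physical} roots are those with $\Re\beta_j\ge0$ and $\Im\beta_j\ge0$. Behind the film,
\[
u=\sum_jT_j(K)\,e^{\im((K+j)\cdot x+\beta_jz)},\qquad z>H .
\]
Beam $j$ reaches the far field when $|K+j|<k$, and a detector then records $|T_j(K)|^2$. The circle $|K+j|=k$ is the {\em threshold}, or Wood anomaly, of beam $j$. Translating $V$ does not change any intensity.

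\subsection{Contributions}

\begin{itemize}
\item[\bf 1)] {\bf Phase recovery.} One beam near one threshold determines the complex triplet invariant and its analogues of all orders (Theorems \ref{thm:threshold} and \ref{thm:inv}).
\item[\bf 2)] {\bf Crystals.} Six beams determine $V$ up to a translation and an additive function of $z$ (Theorem \ref{thm:main}). No smallness, smoothness or reality of $V$ is assumed, and the competing crystal is arbitrary. The additive function vanishes under natural support conditions (Corollary \ref{cor:void}).
\item[\bf 3)] {\bf Particles.} An isolated object is determined up to translation by the intensities of a periodic array of its copies (Corollary \ref{cor:particle}). For voxel objects, finitely many values suffice (Corollary \ref{cor:finite}).
\end{itemize}

\subsection{Outline}

Section \ref{sec:setup} describes the measurements and the Riemann surface. Section \ref{sec:inv} reduces intensities to structure invariants. Section \ref{sec:crystal} recovers the crystal from these invariants, and Section \ref{sec:particle} treats particles. Section \ref{sec:final} states what remains open. Two proofs are placed in the appendices.

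\section{Set-up}\label{sec:setup}

\subsection{Rods and the first shell}

Let $e=e(\theta)=(\cos\theta,\sin\theta)$ and define the entire functions
\begin{equation}\label{t}
L_b(\zeta)=\int V_b(z)e^{-\zeta z}\,dz,\qquad t_b(\theta)=L_b\big(b\cdot e(\theta)\big),\qquad b\in\Gamma .
\end{equation}
For $b\ne0$, the function $t_b$ determines $V_b$.

Fix a basis $v_0,v_1$ of $\Gamma$ and put $v_{m+1}=v_m-v_{m-1}$. This sequence has period six, and we call $v_0,\dots,v_5$ the {\em first shell}. The six triangles $(0,v_m,v_{m+1})$ are congruent. We assume the following throughout.

\begin{quote}
{\bf Lattice Assumption:} The triangle $(0,v_0,v_1)$ has circumradius less than $k$.
\end{quote}

For a square lattice with its standard basis, this says that the period exceeds $1/\sqrt2$ wavelengths.

Consider the circle of radius $k$ that contains the circumcircle of $(0,-v_m,-v_{m+1})$ and touches it at $-v_{m+1}$. Its center $K_m$ satisfies
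\begin{equation}\label{Km}
|K_m|<k,\qquad |K_m+v_m|<k,\qquad |K_m+v_{m+1}|=k .
\end{equation}
So the solutions of \eqref{Km} form a nonempty open subset of a circle. Fix any solution $K_m$ that lies on no other threshold. Let $U_m$ be any disc about $K_m$ small enough to meet no other threshold. The threshold of $v_{m+1}$ cuts $U_m$ into two components, and beam $v_m$ propagates on both.

We say that two crystals $V^{(1)},V^{(2)}$ with lattice $\Lambda$ {\em have the same data} if
\begin{equation}\label{data}
|T^{(1)}_{v_m}(K)|=|T^{(2)}_{v_m}(K)|,\qquad K\in U_m,\quad m=0,\dots,5 .
\end{equation}
This is required only off the threshold, and only where both scattering problems are uniquely solvable.

\subsection{Bragg amplitudes}

Take $H$ large enough for both crystals. We work in $\bigoplus_{j\in\Gamma}L^2(-H,H)$ with the bilinear pairing $\langle u,v\rangle=\sum_j\int u_jv_j\,dz$. The potential acts by $(Vu)_j=\sum_{j'}V_{j-j'}u_{j'}$, with norm at most $\|V\|_\infty$.

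Given roots $\beta=(\beta_j)$ of \eqref{beta}, let $e_j^\pm$ be the vector whose only nonzero component is $e^{\pm\im\beta_jz}$, in position $j$. Let $G=\bigoplus_jG(\beta_j)$, where $G(\beta_j)$ has the kernel $e^{\im\beta_j|z-z'|}/(2\im\beta_j)$. With the physical roots, the scattering problem is the equation $u=e_0^++GVu$. Hence, for $g\neq0$,
\begin{equation}\label{a}
2\im\beta_gT_g=a_g:=\langle e_g^-,\cT e_0^+\rangle,\qquad \cT=V(I-GV)^{-1}.
\end{equation}

Let $\widetilde a_g$ be defined in the same way from the crystal with rods $\overline{V_j(z)}$. Conjugating each kernel gives
\begin{equation}\label{conj}
\overline{a_g(\beta)}=\widetilde a_g(-\overline\beta).
\end{equation}

We use two more facts. If $\Im\beta_j>0$, then $G(\beta_j)$ is the restriction of the resolvent $(\partial_z^2+\beta_j^2)^{-1}$ on $L^2(\R)$, so
\begin{equation}\label{res}
\|G(\beta_j)\|\le\operatorname{dist}\big(\beta_j^2,[0,\infty)\big)^{-1}.
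\end{equation}
Also, a change of sign is a perturbation of rank two:
\begin{equation}\label{flip}
G(-\beta_j)-G(\beta_j)=\frac{\im}{2\beta_j}\,F_j,\qquad
F_j:=e_j^+\langle e_j^-,\cdot\rangle+e_j^-\langle e_j^+,\cdot\rangle .
\end{equation}

\subsection{Sheets}\label{sec:sheets}

Let $e$ be a unit vector parallel to a nonzero vector of $\Lambda$. Such {\em lattice directions} are dense in the circle. Restrict $K$ to the complex line
\begin{equation}\label{line}
K=\kappa e^\perp+se,\qquad s\in\C,
\end{equation}
where $\kappa$ is real. Then
\[
\beta_j^2=k^2-(\kappa+e^\perp\cdot j)^2-(s+e\cdot j)^2 .
\]
The zeros of these polynomials in $s$ form a discrete set $B\subset\C$. For $j\ne j'$, the equations $\beta_j^2=\beta_{j'}^2=0$ have at most two solutions $K\in\C^2$. So for all but countably many $\kappa$, every zero is simple and belongs to only one $j$. We use only such $\kappa$.

Let $\cR$ be the set of pairs $(s,\beta)$ in which $s\in\C\setminus B$ and $\beta$ is a choice of roots with $\Im\beta_j>0$ for all but finitely many $j$. On a compact set of $s$ we have $\Re\beta_j^2\le-|j|^2/2$ for large $|j|$. The condition on $\beta$ is therefore preserved by analytic continuation, and $\cR$ is a covering of $\C\setminus B$. It contains the physical roots over every real $s\notin B$.

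For a finite set $X\subset\Gamma$, let $\sigma_X:\cR\to\cR$ change the signs of $\beta_j$ for $j\in X$. A small loop around a zero of $\beta_j^2$ changes the sign of $\beta_j$ alone. Hence $\cR$ is a {\em connected} Riemann surface.

\begin{lem}\label{lem:thomas}
The functions $a_g$ and $\widetilde a_g$ are meromorphic on $\cR$. For each finite set $Q\subset\Gamma$ there are points $\pi_\lambda\in\cR$, $\lambda>0$, at which, as $\lambda\to\infty$,
\begin{equation}\label{thomas}
\|G\|=O(1/\lambda),\qquad \beta_j=\lambda-\im(s_0+e\cdot j)+O(1/\lambda)\quad(j\in Q),
\end{equation}
where $s_0$ is a real constant.
\end{lem}

\begin{proof}
Since $e$ is a lattice direction, $e\cdot\Gamma=\eta\Z$ for some $\eta>0$. Choose $s_0\in\eta(\Z+\frac12)$ so that $\mu_j:=s_0+e\cdot j$ is negative for $j\in Q$. At $s=s_0+\im\lambda$ we have
\[
|\Im\beta_j^2|=2\lambda|\mu_j|\ge\lambda\eta\qquad\text{for every }j\in\Gamma .
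\]
Let $\pi_\lambda$ be the point over $s$ at which every $\Im\beta_j$ is positive. Then \eqref{res} gives $\|G\|\le1/(\lambda\eta)$. For fixed $j$ we have $\beta_j^2=(\lambda-\im\mu_j)^2+O(1)$, and $\mu_j<0$ selects the root in \eqref{thomas}.

By \eqref{res}, the blocks $G(\beta_j)$ tend to zero as $|j|\to\infty$, locally uniformly on $\cR$. So $G$ is a holomorphic family of compact operators. Since $I-GV$ is invertible at $\pi_\lambda$ for large $\lambda$, the analytic Fredholm theorem shows that its inverse is meromorphic on $\cR$. The same holds for the conjugate rods.
\end{proof}

\section{Reduction to structure invariants}\label{sec:inv}

In this section we fix $m$, put $(g,h)=(v_m,v_{m+1})$, and write $a=a_g$. For any lattice direction $e$, choose $\kappa$ so that the real part of the line \eqref{line} crosses the threshold of $h$ transversally inside $U_m$. This is possible for an interval of values of $\kappa$.

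The intensities on the two sides of the threshold continue to two different functions on $\cR$. The next theorem says that their quotient gives $(a\circ\sigma_h)/a$, phase included.

\begin{thm}\label{thm:threshold}
Let $V^{(1)},V^{(2)}$ have the same data. There is a finite set $P\subset\Gamma$, containing $0$ and $g$ but not $h$, such that
\begin{equation}\label{two}
a^{(1)}\cdot(\widetilde a^{(1)}\circ\sigma_X)=a^{(2)}\cdot(\widetilde a^{(2)}\circ\sigma_X)\quad\text{on }\cR,
\qquad\text{for }X=P\text{ and }X=P\cup\{h\}.
\end{equation}
If neither $a^{(1)}$ nor $\widetilde a^{(1)}$ vanishes identically, then $r=a^{(2)}/a^{(1)}$ satisfies
\begin{equation}\label{rinv}
r\circ\sigma_h=r .
\end{equation}
\end{thm}

\begin{proof}
Let $P$ be the set of propagating beams on the side where $h$ is evanescent. On the other side this set is $P\cup\{h\}$. On either side, let $X$ be the set of propagating beams. The physical roots are real for $j\in X$ and imaginary otherwise, so $-\overline\beta=\sigma_X\beta$. By \eqref{conj}, $|a|^2=a\cdot(\widetilde a\circ\sigma_X)$ there.

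Both scattering problems are uniquely solvable off a discrete set of $s$, by the proof of Lemma \ref{lem:thomas}. So \eqref{data} gives \eqref{two} on a real interval, and hence on the connected surface $\cR$.

Put $\widetilde r=\widetilde a^{(2)}/\widetilde a^{(1)}$. The two identities read
\[
r\cdot(\widetilde r\circ\sigma_P)=1,\qquad r\cdot(\widetilde r\circ\sigma_P\circ\sigma_h)=1 .
\]
Compose the first with $\sigma_h$ and compare it with the second.
\end{proof}

For a finite set $Y\subset\Gamma\setminus\{0,g\}$ and variables $(y_j)_{j\in Y}$, define the sum over paths from $0$ to $g$,
\begin{equation}\label{Z}
Z(y)=t_g+\sum_{n\ge1}\ \sum_{j_1,\dots,j_n\in Y}y_{j_1}\cdots y_{j_n}\;t_{g-j_n}t_{j_n-j_{n-1}}\cdots t_{j_2-j_1}t_{j_1}.
\end{equation}
The {\em structure invariant} $J_Y$ is the coefficient of $\prod_{j\in Y}y_j$ in $\log Z(y)$. When $t_g\not\equiv0$, it is a meromorphic function of $\theta$. Only paths without repeated points contribute to it. The simplest case is the triplet
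\begin{equation}\label{triplet}
J_{\{h\}}=t_{g-h}t_h/t_g .
\end{equation}

\begin{thm}\label{thm:inv}
Let $V^{(1)},V^{(2)}$ have the same data, and suppose that $V^{(1)}_g\not\equiv0$. Then
\begin{itemize}
\item[(a)] $|L^{(1)}_g|=|L^{(2)}_g|$ on the imaginary axis;
\item[(b)] $J_Y^{(1)}\equiv J_Y^{(2)}$ for every finite $Y\subset\Gamma\setminus\{0,g\}$ that contains $h$.
\end{itemize}
\end{thm}

The proof is in Appendix \ref{appA}. The points of $Y$ other than $h$ are arbitrary. In particular, they may label beams that never propagate.

\section{Uniqueness for crystals}\label{sec:crystal}

\begin{thm}\label{thm:main}
Let $V^{(1)}$ be a crystal such that
\begin{itemize}
\item[(H1)] none of the six rods $V^{(1)}_{v_m}$ vanishes identically;
\item[(H2)] the set $\{b\in\Gamma:V^{(1)}_b\not\equiv0\}$ is not contained in finitely many lines through the origin.
\end{itemize}
If a crystal $V^{(2)}$ has the same data, then there are $(x_0,z_0)\in\R^3$ and a function $w$ such that
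\begin{equation}\label{concl}
V^{(2)}(x,z)=V^{(1)}(x-x_0,z-z_0)+w(z).
\end{equation}
\end{thm}

\begin{rmk}
Apart from the first shell, any number of rods may be extinct. In the single-scattering approximation, the same six beams would depend on only six rods, and only through their Fourier moduli.
\end{rmk}

The following lemma, proved in Appendix \ref{appB}, shows that a certain cancellation never occurs.

\begin{lem}\label{lem:zeros}
Let $g,h\in\Gamma$ be linearly independent, with $t_g,t_h\not\equiv0$, and let $c\in\Gamma\setminus\{0,g,h\}$. If $t_{g-c}$ and $t_{h-c}$ do not both vanish identically, then
\[
t_{h-c}t_g-t_{g-c}t_h\not\equiv0 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We compute in the field of $2\pi$-periodic meromorphic functions of $\theta\in\C$.

{\em Step 1: the first shell.}
By (H1) and Theorem \ref{thm:inv}(a), the quotients $\chi_m=t^{(2)}_{v_m}/t^{(1)}_{v_m}$ are nonzero elements of this field. Since $v_m-v_{m+1}=v_{m-1}$, equality of the triplets \eqref{triplet} gives $\chi_m=\chi_{m-1}\chi_{m+1}$. Hence there is a homomorphism $\chi$ from $\Gamma$ to the multiplicative group of the field with $\chi(v_m)=\chi_m$ for all $m$.

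Put $t_b=t_b^{(1)}$ and $t'_b=t^{(2)}_b/\chi(b)$. Dividing by $\chi$ divides every term of \eqref{Z} by $\chi(g)$, so it leaves each $J_Y$ unchanged. Thus $t$ and $t'$ agree on the first shell and have the same invariants in Theorem \ref{thm:inv}(b).

{\em Step 2: the other rods.}
We claim that
\begin{equation}\label{all}
t'_b=t_b\qquad\text{for all }b\ne0 .
\end{equation}
Each $b\ne0$ can be written as $b=pg+qh$ with $(g,h)=(v_m,v_{m+1})$ for some $m$, $p\ge1$ and $q\ge0$. Its {\em level} is $p+q$, the least number of first-shell vectors with sum $b$. We call $b$ a {\em corner} if $q=0$. For $p',q'\ge0$, the vectors $\pm(p'g-q'h)$ have level $\max(p',q')$.

We use induction on the level, taking the corners last within each level. Level $1$ is the first shell. Let $b=pg+qh$ have level at least $2$, and put
\[
\Pi=\{p'g+q'h:\ 0\le p'\le p,\ 0\le q'\le q\}\cup\{h\}.
\]
The difference of two distinct points of $\Pi$ comes earlier than $b$ in the induction, unless the two points are $0$ and $b$. If $q\ge1$, every such difference has a lower level. If $q=0$, the only exceptions are $\pm(b-h)$, which have the same level as $b$ and are not corners. So $t$ and $t'$ agree on all these differences.

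Make $\Pi\setminus\{0\}$ a directed graph, with an edge $j\to j'$ whenever $j\neq j'$ and $t_{j'-j}\not\equiv0$. By (H1), steps by $-g$ and $-h$ are edges, so some path leads from $b$ to the set $\{g,h\}$. Choose a shortest one, and let $b=c_0,c_1,\dots,c_l$ be its vertices other than the last. Put
\[
Y=\{c_0,\dots,c_l,h\},\qquad c=c_l,\qquad \omega=\prod_{\nu=1}^lt_{c_\nu-c_{\nu-1}}\not\equiv0 .
\]

We compute $J_Y$ modulo the squares of the variables $y_j$. The factor $t_b$ occurs only on the step $0\to b$. The factor $t_{-b}$ does not occur, because no path returns to $0$. Hence
\[
Z=Z_0+y_bt_bZ_1,\qquad \log Z=\log Z_0+y_bt_b\,Z_1/Z_0 .
\]
Here $Z_0$ collects the paths that do not begin with the step $0\to b$, and $Z_1$ collects the paths from $b$ to $g$ through $Y\setminus\{b\}$. Both are the same for $t$ and $t'$.

By minimality, a path of nonzero weight in $Z_1$ visits all of $c_1,\dots,c_l$ before it meets $\{g,h\}$. It visits them in this order, since an edge $c_\nu\to c_{\nu'}$ with $\nu'>\nu+1$ would shorten the chosen path. Therefore
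\[
Z_1=\omega\,y_{c_1}\cdots y_{c_l}\,\big(t_{g-c}+y_h\,t_{g-h}t_{h-c}\big).
\]
In the product $y_bZ_1/Z_0$, only the terms of $Z_0$ that contain none of $y_{c_0},\dots,y_{c_l}$ survive. These terms are $t_g+y_ht_{g-h}t_h$. Taking the coefficient of $\prod_{j\in Y}y_j$ for $t'$ and for $t$, and subtracting, we obtain
\[
0=(t'_b-t_b)\,\frac{\omega\,t_{g-h}}{t_g^2}\,\big(t_{h-c}t_g-t_{g-c}t_h\big).
\]
We have $t_{g-h}\not\equiv0$ by (H1). An edge leads from $c$ to $g$ or $h$, so the last factor is nonzero by Lemma \ref{lem:zeros}. Hence $t'_b=t_b$, which proves \eqref{all}.

{\em Step 3: $\chi$ is a translation.}
Let $b\neq0$ have polar angle $\theta_b$, and suppose that $V_b^{(1)}\not\equiv0$. By \eqref{all},
\[
\chi(b)=\Phi_b\big(|b|\cos(\theta-\theta_b)\big),\qquad \Phi_b:=L^{(2)}_b/L^{(1)}_b .
\]
So $\chi(b)$ is invariant under the reflection $\theta\mapsto2\theta_b-\theta$.

Suppose that $\chi(v_0)$ or $\chi(v_1)$ has a zero or a pole at $\theta_*$. The order of $\chi(b)$ at $\theta_*$ is then a nonzero homomorphism $\Gamma\to\Z$, and its kernel lies in one line. By (H2), there are vectors $b$ in infinitely many directions for which $V^{(1)}_b\not\equiv0$ and $\chi(b)$ has a zero or pole at $\theta_*$. For each of them, $\chi(b)$ also has a zero or pole at $2\theta_b-\theta_*$, and hence so does $\chi(v_0)$ or $\chi(v_1)$. This gives infinitely many zeros or poles on the compact circle $\{\Im\theta=-\Im\theta_*\}$ modulo $2\pi$, which is impossible.

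So no $\chi(b)$ has zeros or poles. The cosine maps $\C$ onto $\C$, so each $\Phi_{v_m}$ is entire and zero-free. It is a quotient of two functions of exponential type, and Hadamard's theorem gives
\[
\Phi_{v_m}(\zeta)=C_me^{-\gamma_m\zeta}.
\]
By Theorem \ref{thm:inv}(a), $|C_m|=1$ and $\gamma_m$ is real. The relation $\chi_1=\chi_0\chi_2$ gives $\gamma_1(v_0+v_2)=\gamma_0v_0+\gamma_2v_2$. Hence $\gamma_0=\gamma_1=\gamma_2=:z_0$.

Choose $x_0\in\R^2$ with $e^{-\im v_m\cdot x_0}=C_m$ for $m=0,1$. Then $\chi(b)=e^{-\im b\cdot x_0}e^{-z_0\,b\cdot e(\theta)}$ for all $b$. By \eqref{all} and \eqref{t},
\[
V^{(2)}_b(z)=e^{-\im b\cdot x_0}V^{(1)}_b(z-z_0)\qquad\text{for all }b\ne0,
\]
which is \eqref{concl}.
\end{proof}

\begin{rmk}
Condition (H2) is used only to show that $\chi$ has no zeros or poles. It may be replaced by the condition that $t^{(1)}_{v_m}$ and $t^{(1)}_{v_{m+1}}$ have no common zero for any $m$, which allows crystals with finitely many rods. Indeed, a nonzero homomorphism $\Gamma\to\Z$ is negative on two consecutive vectors of the first shell, and a pole of $\chi_m$ is a zero of $t^{(1)}_{v_m}$.
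\end{rmk}

\begin{cor}\label{cor:void}
In Theorem \ref{thm:main}, $w=0$ under either of the following conditions.
\begin{itemize}
\item[(i)] For almost every $z$, each crystal vanishes on more than half of a period cell.
\item[(ii)] Both crystals take values in one closed cone $\mathcal C\subset\C$ with $\mathcal C\cap(-\mathcal C)=\{0\}$, and for almost every $z$ each vanishes on a set of $x$ of positive measure.
\end{itemize}
\end{cor}

\begin{proof}
In case (i), for almost every $z$, both crystals in \eqref{concl} vanish on a common set of $x$ of positive measure. In case (ii), evaluate \eqref{concl} first where one crystal vanishes and then where the other does. This gives $w(z)\in\mathcal C$ and $-w(z)\in\mathcal C$.
\end{proof}

Condition (ii) is a sector constraint of the kind used in \cite{Fannjiang}, together with the requirement that every plane parallel to the film meets vacuum.

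\section{Uniqueness for particles}\label{sec:particle}

A {\em particle} is a bounded, compactly supported complex function $f$ on $\R^3$ that vanishes for $|x|>R$. Assume that the shortest nonzero vector of $\Lambda$ has length $d>4R$. The {\em array} of $f$ is the crystal
\[
V(x,z)=\sum_{\ell\in\Lambda}f(x-\ell,z).
\]

\begin{cor}\label{cor:particle}
Let $f^{(1)}\neq0$ be a particle whose array satisfies {\rm(H1)}. Then every particle whose array has the same data is a translate of $f^{(1)}$. Condition {\rm(H1)} holds
\begin{itemize}
\item[(i)] for almost every basis $(v_0,v_1)$, whatever $f^{(1)}\neq0$ is;
\item[(ii)] for every basis with $R\max_m|v_m|<\frac\pi2-\alpha$, if $f^{(1)}$ takes values in a sector of half-opening $\alpha<\frac\pi2$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that (H2) fails, with the lines spanned by $b_1,\dots,b_N$. Then $\prod_\nu(b_\nu^\perp\cdot\nabla_x)$ annihilates the array. The copies have disjoint compact supports, so this operator annihilates $f^{(1)}$. Taking the Fourier transform gives $f^{(1)}=0$, a contradiction.

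Each array occupies at most the fraction $\pi R^2/(\frac{\sqrt3}2d^2)<\frac12$ of a cell. By Theorem \ref{thm:main} and Corollary \ref{cor:void}(i), the two arrays are translates. Points of one copy have lateral distance at most $2R$, while points of different copies have lateral distance greater than $2R$. So the translation maps copies to copies.

Up to a constant factor, $V_g(z)=\int f^{(1)}(x,z)e^{-\im g\cdot x}dx$. The vectors $g\in\R^2$ for which this vanishes identically lie in the zero set of a nonzero real-analytic function. This proves (i). In case (ii), the integrand takes values in a sector of half-opening less than $\pi/2$, so $\int V_g\,dz\ne0$.
\end{proof}

Thus chiral and homometric ambiguities are absent for every such particle, although no mask is used. No phase unwrapping is needed either.

For discrete objects as in \cite{Fannjiang}, finitely many intensities suffice. Fix a cube in $\{|x|\le R\}$, divided into $n^3$ voxels. Let $O_n$ be the class of particles that vanish outside the cube and are constant on each voxel, with $\Re f>0$ and $\Im f<0$ there. These are the signs given by an X-ray refractive index.

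\begin{cor}\label{cor:finite}
Suppose that $R\max_m|v_m|<\pi/4$. Choose $4n^3+1$ points in each of the two components of each $U_m$, and record $|T_{v_m}|^2$ at these points. For almost every choice, these $12(4n^3+1)$ numbers determine every $f\in O_n$ within $O_n$.
\end{cor}

\begin{proof}
For $f\in O_n$, the scattering problem is uniquely solvable off the thresholds. Indeed, if $u=GVu$, Green's identity gives $\int\Im V\,|u|^2\ge0$. Hence $Vu=0$, and so $u=0$. The intensities are therefore real-analytic in $(f,K)$ on each of the twelve components. By Corollary \ref{cor:particle}, they determine $f$ up to translation, and the fixed support removes the translation.

We now use Sontag's theorem \cite{Sontag}. Let $\Psi(f,\xi)$ be real-analytic, with $f$ in an analytic manifold of dimension $N$ and $\xi$ in a connected analytic manifold. The theorem says that, for almost every $(\xi_1,\dots,\xi_{2N+1})$, any two functions $\Psi(f,\cdot)$ and $\Psi(f',\cdot)$ that agree at these points agree everywhere.

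Take $N=2n^3$. Let $\xi$ consist of one point in each of the twelve components together with twelve real weights, and let $\Psi$ be the weighted sum of the twelve intensities. The claim follows by Fubini's theorem.
\end{proof}

\section{Discussion and extension}\label{sec:final}

All the results hold with reflected beams in place of transmitted ones. The reflected amplitude is given by \eqref{a} with $e_g^+$ in place of $e_g^-$, and Theorem \ref{thm:threshold} is unchanged. In Appendix \ref{appA}, one starts from $\sigma_g\pi_\lambda$ instead of $\pi_\lambda$. This restores $e_g^-$ and changes $G$ by $O(1/\lambda)$, so every limit is the same.

Three questions remain open. First, we have not shown that $w=0$ for a crystal without voids. The lateral average $V_0(z)$ does not enter the invariants $J_Y$.

Second, we make no claim of noise stability. The proof continues the data analytically from small patches, and these patches lie near grazing incidence when the period is many wavelengths. It would be useful to know how much can be recovered stably from a full tilt series.

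Third, the film is infinite and exactly periodic. A finite crystal has smoothed thresholds, and the resulting loss of phase information has yet to be quantified.

\appendix

\section{Proof of Theorem \ref{thm:inv}}\label{appA}

Since $V_g^{(1)}\not\equiv0$, all but finitely many lattice directions $e$ satisfy $L^{(1)}_g(\pm g\cdot e)\ne0$. Fix such an $e$ and a finite set $Y\ni h$. Take the points $\pi_\lambda$ of Lemma \ref{lem:thomas} with $Q=P\cup Y$. Below, $\beta_j$, $e^\pm_j$, $F_j$ and $\cT$ are evaluated at $\pi_\lambda$, and each computation applies to both crystals.

By \eqref{thomas}, the vectors $e_j^\pm$ with $j\in Q$ stay bounded, and $\cT=V+O(1/\lambda)$ in norm. For $j,j'\in Q$ it follows that
\begin{align}
\langle e_j^-,\cT e_{j'}^+\rangle&=\int V_{j-j'}\,e^{\im(\beta_{j'}-\beta_j)z}dz+O(1/\lambda)\ \longrightarrow\ t_{j-j'},\label{lim1}\\
\langle e_j^+,\cT e_{j'}^+\rangle&=\int V_{j-j'}\,e^{\im(\beta_{j'}+\beta_j)z}dz+O(1/\lambda)\ \longrightarrow\ 0.\label{lim2}
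\end{align}
The second limit is the Riemann--Lebesgue lemma.

{\em Proof of (a).} By \eqref{lim1}, $a(\pi_\lambda)\to L_g(g\cdot e)$. At $\sigma_P\pi_\lambda$, the roots $\beta_0$ and $\beta_g$ have changed sign, and $G$ is still $O(1/\lambda)$ by \eqref{flip}. Hence
\[
\widetilde a(\sigma_P\pi_\lambda)\to\overline{L_g(-g\cdot e)}.
\]
By \eqref{two}, the entire function $L_g(\zeta)\overline{L_g(-\overline\zeta)}$ takes the same value for both crystals at $\zeta=g\cdot e$. Such points are dense in an interval, so the two entire functions coincide. On the imaginary axis this is (a).

These limits also show that $a^{(1)},\widetilde a^{(1)}\not\equiv0$, so \eqref{rinv} holds, and that $t_g^{(2)}\ne0$ at $e$.

{\em Proof of (b).} For $y\in\C^Y$ define
\[
F(y)=\sum_{j\in Y}y_jF_j,\qquad
A_\lambda(y)=\big\langle e_g^-,\cT(I-F(y)\cT)^{-1}e_0^+\big\rangle .
\]
The Neumann series converges geometrically on a polydisc about $0$ that is independent of large $\lambda$. By \eqref{flip}, its terms are products
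\[
y_{j_1}\cdots y_{j_n}\,\langle e_g^-,\cT e_{j_n}^{\epsilon_n}\rangle\cdots
\langle e_{j_2}^{-\epsilon_2},\cT e_{j_1}^{\epsilon_1}\rangle\,
\langle e_{j_1}^{-\epsilon_1},\cT e_0^+\rangle,\qquad \epsilon_\nu=\pm .
\]
If some $\epsilon_\nu$ is negative, the first such index produces a factor of the form \eqref{lim2}, and the other factors are bounded. Otherwise every factor has the form \eqref{lim1}. Hence $A_\lambda\to Z$ uniformly near $0$. Since $Z(0)=t_g\neq0$, the principal logarithms
\[
E_\lambda(y)=\log\big(A_\lambda(y)/A_\lambda(0)\big)
\]
converge near $0$ to $\log(Z/t_g)$, together with all their derivatives.

For $X\subset Y$, let $y^X$ have the entries $\im/(2\beta_j)$ for $j\in X$ and $0$ otherwise. We have the identity
\[
V\big(I-(G+F)V\big)^{-1}=\cT(I-F\cT)^{-1}.
\]
Together with \eqref{flip} and $0,g\notin Y$, it gives $a(\sigma_X\pi_\lambda)=A_\lambda(y^X)$. Applying the fundamental theorem of calculus in each variable, we find
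\begin{equation}\label{alt}
\sum_{X\subset Y}(-1)^{|Y\setminus X|}E_\lambda(y^X)=\Big(\prod_{j\in Y}\frac{\im}{2\beta_j}\Big)\big(J_Y+o(1)\big).
\end{equation}

For large $\lambda$,
\[
E^{(2)}_\lambda(y^X)-E^{(1)}_\lambda(y^X)=\log\frac{r(\sigma_X\pi_\lambda)}{r(\pi_\lambda)} .
\]
By \eqref{rinv}, this does not change when $h$ is added to $X$. These differences therefore cancel in pairs in \eqref{alt}, so the left side of \eqref{alt} is the same for both crystals. Dividing by the product and letting $\lambda\to\infty$ gives $J_Y^{(1)}=J_Y^{(2)}$ at $e$. The directions $e$ are dense and $J_Y$ is meromorphic in $\theta$, so (b) follows. \qed

\section{Proof of Lemma \ref{lem:zeros}}\label{appB}

We use the classical theorem on the zeros of finite Laplace transforms \cite{Titchmarsh}, \cite[Lecture 17]{Levin}. Let $\varphi\neq0$ be integrable, and suppose that the convex hull of its support has finite length $D$. Then $\int\varphi(z)e^{-\zeta z}dz$ has $D\rho/\pi+o(\rho)$ zeros in $|\zeta|\le\rho$, counted with multiplicity. For each $\varepsilon>0$, all but $o(\rho)$ of them lie within angle $\varepsilon$ of the imaginary axis.

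Put $u=e^{\im\theta}$ and identify $\R^2$ with $\C$. For $b\ne0$,
\[
b\cdot e(\theta)=\tfrac12|b|\big(e^{-\im\theta_b}u+e^{\im\theta_b}u^{-1}\big).
\]
This maps $|u|>1$ conformally onto the complement of a segment, and it is asymptotically linear in $u$. So if $t_b\not\equiv0$, the number of zeros of $t_b$ in $1<|u|\le\rho$ is asymptotic to a positive multiple of $\rho$. All but $o(\rho)$ of them lie within angle $\varepsilon$ of the line $\R b^\perp$.

Suppose that $t_{h-c}t_g\equiv t_{g-c}t_h$. By the hypotheses, none of the four factors vanishes identically. The zeros of $t_g$ have positive density along $\R g^\perp$. The zeros of $t_h$ have density zero there, because $h$ is not parallel to $g$. Hence the zeros of $t_{g-c}$ have positive density along $\R g^\perp$, so $g-c$ is parallel to $g$. In the same way, $h-c$ is parallel to $h$. Thus $c\in\R g\cap\R h=\{0\}$, a contradiction. \qed

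\end{document}
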